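\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Which groups act freely without the marker property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countably infinite group has a free isometric action without the marker property if and only if it is virtually residually $p$ for some prime $p$. The same criterion holds for inverse limits of finite dimensional actions. For abelian torsion groups it holds with no condition on the action. In particular, every free action of a Pr\"ufer group has the marker property. We also show that there is a second source of counterexamples. The rationals act freely without the marker property, and the shift on $[0,1]^{\Z}$ has a free subsystem without the marker property all of whose minimal subsystems are weakly mixing.
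\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the marker property}

A marker is an open set which every orbit visits, but only sparsely. Tsukamoto, Tsutaya and Yoshinaga \cite{TTY} discovered that a free action of $\Z$ need not have markers. This paper studies for which groups this happens, and why.

Let $G$ be a countable group. A \textbf{$G$-space} is a compact metrizable space on which $G$ acts by homeomorphisms. The letter $F$, with or without an index, denotes a non-empty finite symmetric subset of $G\setminus\{1\}$. A set $U$ is \textbf{$F$-separated} if $U\cap FU=\emptyset$. An \textbf{$F$-marker} is an open $F$-separated set meeting every orbit. A $G$-space has the \textbf{marker property} if it has an $F$-marker for every $F$.

A group is \textbf{residually $p$} if its homomorphisms to finite $p$-groups separate points. It is \textbf{virtually residually $p$} if some subgroup of finite index is residually $p$. Here is our first main result.

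\begin{theorem}\label{main}
For a countably infinite group $G$ the following are equivalent.
\begin{enumerate}
\item Some free isometric action of $G$ on a compact metric space does not have the marker property.
\item Some free $G$-space which is an inverse limit of finite dimensional $G$-spaces does not have the marker property.
\item $G$ is virtually residually $p$ for some prime $p$.
\end{enumerate}
\end{theorem}

Condition (3) holds for all finitely generated linear groups \cite{Pla}. It fails for $\Q$, for the lamplighter group $(\Z/6)\wr\Z$, and for every group which is not residually finite.

The marker property originates in Lindenstrauss' work on mean dimension \cite{Lin99}. Gutman \cite{Gut} proved it for free finite dimensional $\Z$-spaces and asked whether freeness alone suffices. The counterexample of \cite{TTY} has infinite mean dimension. Shi \cite{Shi21} found one of finite mean dimension, and later embedded it in a cubical shift \cite{Shi26}. Dranishnikov and Levin \cite{DL} used the Sullivan conjecture to construct an isometric one, and they extended their construction to infinite subgroups of countable products of finite $p$-groups. So the implication (3)$\Rightarrow$(1) is theirs, apart from an easy passage to finite extensions. The new part of Theorem \ref{main} is that no other group occurs.

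\subsection{Odometers and weak mixing}

This follows from a statement about individual actions.

\begin{theorem}\label{structure}
Let $G$ be countably infinite. Let $X=\varprojlim X_j$ be a free $G$-space, where the $G$-spaces $X_j$ are finite dimensional, and let $\pi_j:X\to X_j$ be the projections. Suppose $X$ does not have the marker property. Then there are a prime $p$, a subgroup $L$ of finite index and a point $x\in X$ such that, for every $j$, $L$ acts on the orbit $L\pi_j(x)$ through a finite $p$-group.
\end{theorem}

For $G=\Z$ this says that $X$ contains an odometer $\varprojlim_k\Z/mp^k$. One may suspect that odometers lie behind every counterexample. Our second main result, which strengthens the theorem of \cite{TTY}, shows that they do not.

\begin{theorem}\label{mixing}
The shift on $[0,1]^{\Z}$ has a free subsystem which does not have the marker property and all of whose minimal subsystems are weakly mixing.
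\end{theorem}

By \cite{Tow}, a $\Z$-space without the marker property has a subsystem of zero mean dimension without it. So one can also require zero mean dimension in Theorem \ref{mixing}.

\subsection{Abelian groups}

Our third main result has no hypothesis on the action other than freeness.

\begin{theorem}\label{abelian}
Let $G$ be a countably infinite group, and let $T$ be the torsion subgroup of its center.
\begin{enumerate}
\item If $G$ is abelian and $T$ is finite, then some free $G$-space does not have the marker property.
\item If $T$ is not virtually residually $p$ for any prime $p$, then every free $G$-space has the marker property.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{main} this gives the next corollary.

\begin{corollary}
A countably infinite abelian torsion group has a free action without the marker property if and only if it is virtually residually $p$ for some prime $p$.
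\end{corollary}

Thus Gutman's question has a negative answer for $\Q$ and for $\bigoplus_{\mathbb N}\Z/p$, and a positive answer for the Pr\"ufer group $\Z[1/p]/\Z$. The last fact comes from a result in $G$-index theory (Theorem \ref{index}): a bound on the $\Z/p$-index forces the $\Z/p^k$-index to be $o(p^k)$. We do not obtain a classification of all groups for unrestricted actions; see \S\ref{open}.

\section{Three constructions of markers}

Markers pull back under equivariant maps. We also use two consequences of compactness without further comment. First, if some open sets together meet every orbit of a $G$-space, then finitely many of them do, and each can be replaced by an open set whose closure it contains. Second, if a closed invariant set $X'\subset X$ has an $F$-marker, then some open $F$-separated subset of $X$ meets every orbit in $X'$. Indeed, a compact $F$-separated set has an $F$-separated neighborhood.

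\subsection{Large orbits in finite dimension}

The first lemma adapts the argument of \cite{Gut}, which rests on the general position idea of \cite{Lin95}, to non-free actions.

\begin{lemma}\label{findim}
Let $Z$ be a finite dimensional $G$-space in which no element of $F$ has a fixed point. There are a number $R$ and an open $F$-separated set which meets every orbit with more than $R$ points.
\end{lemma}

\begin{proof}
Let $d=\dim Z$. We first show that a generic $f\in C(Z,\R)$ has at most $d$ zeros on each orbit. Let $g_0,\dots,g_d\in G$, and let $C$ be a compact set such that the $g_iC$ are pairwise disjoint. The condition that $z\mapsto(f(g_iz))_i\in\R^{d+1}$ has no zero on $C$ is open. It is dense by $\dim C\le d$ and Tietze's theorem. Countably many such sets $C$ cover the set where the $g_iz$ are distinct, so Baire's theorem applies.

Hence $Z$ has a cover by $F$-separated sets $V_i=\{f_i>0\}$, $1\le i\le n$, such that $D=\bigcup_i\partial V_i$ meets each orbit in at most $nd$ points. Set
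\[ U_0=\emptyset,\qquad U_i=U_{i-1}\cup\bigl(V_i\setminus F\overline{U_{i-1}}\bigr),\qquad B=F\cup\{1\}. \]
By induction $U_i$ is open and $F$-separated, $\partial U_i\subset B^{i-1}D$, and $V_i\subset B\overline{U_i}$. An orbit missing $U_n$ therefore lies in $B\,\partial U_n\subset B^nD$. It has at most $nd|B|^n$ points.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{glue}
Let $G$ be infinite. For every $F$ there are $F_0,F_1,F_2,\dots$ with the following property. If a $G$-space has open $F_j$-separated sets $U_j$ $(j\ge0)$ which together meet every orbit, then it has an $F$-marker.
\end{lemma}

\begin{proof}
Set $T_0=\{1\}$. Given a finite set $T_j$ with $T_j\cap FT_j=\emptyset$, put $D_j=T_j^{-1}FT_j$, choose $s_j\notin D_j\cup D_j^2$, and define
\[ T_{j+1}=T_j\cup T_js_j,\qquad F_j=D_j\cup D_js_jD_j\cup D_js_j^{-1}D_j. \]
Then $T_{j+1}\cap FT_{j+1}=\emptyset$ and $1\notin F_j$.

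We may assume that $\overline{U_j}$ is $F_j$-separated. The sets
\[ W_0=\emptyset,\qquad W_{j+1}=W_j\cup\bigl(T_jU_j\setminus F\overline{W_j}\bigr) \]
are open and $F$-separated. We claim that
\begin{equation}\label{gap}
T_jx\not\subset F\overline{W_j}\quad\text{for every point }x.
\end{equation}
This is clear for $j=0$. Assuming it for $j$, choose $t,t'\in T_j$ such that $tx$ and $t's_jx$ lie outside $F\overline{W_j}$. If both lay in $F\overline{W_{j+1}}$, then $x$ and $s_jx$ would both lie in $D_j\overline{U_j}$. This is impossible because $D_js_jD_j\subset F_j$. So (\ref{gap}) holds for all $j$. It implies that $W_{j+1}$ meets the orbit of each point of $U_j$. Hence $\bigcup_jW_j$ is an $F$-marker.
\end{proof}

\subsection{Finite groups}

For a finite group $Q$, a \textbf{$Q$-complex} means a $Q$-CW complex, not necessarily finite. We write $Z^H$ for the fixed set of a subgroup $H$.

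\begin{lemma}\label{finite}
Let $Z$ be a $Q$-complex, and let $S\subset Q$ be a non-empty symmetric set of elements having no fixed point in $Z$. Suppose $[Q:H]>2|S|\dim Z^H$ for every isotropy group $H$. Then $Z$ has an $S$-marker.
\end{lemma}

\begin{proof}
We recall a known fact (cf.\ \cite{Eng}): if a finite graph has degrees at most $\Delta$, where $\Delta\ge1$, and more than $2\Delta d$ vertices, then its complex of independent sets is $(d-1)$-connected. For $d=0$ this means that it is non-empty. For $d>0$, delete all neighbors of one vertex. The complex becomes a cone. Now restore them one at a time. Each step attaches a cone over the complex of a graph with more than $2\Delta(d-1)$ vertices. That complex is $(d-2)$-connected by induction, so $(d-1)$-connectivity is preserved.

Let $M$ be the space of probability vectors $w$ on $Q$ such that $w(q)w(sq)=0$ for $q\in Q$ and $s\in S$, with the action $(gw)(q)=w(qg)$. The set $\{w(1)>0\}$ is an $S$-marker of $M$. For an isotropy group $H$ of $Z$, consider the graph on $Q/H$ which joins $qH$ to $sqH$. It has no loops, and its complex of independent sets is $M^H$. So $M^H$ is $(\dim Z^H-1)$-connected, and an equivariant map $Z\to M$ can be built cell by cell.
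\end{proof}

\section{Contractible complexes of small dimension}

It is well known that the Borsuk--Ulam theorem fails for groups whose order is not a prime power; see \"Ozaydin \cite{Oz}. We need a version with prescribed isotropy and a bound on dimension. The proof follows Oliver's method \cite{Oli}.

For a finite group $L$, let $O^p(L)$ be the smallest normal subgroup whose quotient is a $p$-group.

\begin{lemma}\label{oliver}
Let $Q$ be a finite group and $X$ a non-empty $Q$-space. There is an equivariant map from $X$ to a $Q$-complex $Y$ with the following property. Whenever $Y^L\ne\emptyset$,
\begin{enumerate}
\item $O^p(L)$ has a fixed point in $X$ for some prime $p$;
\item $\dim Y^L\le3+\log_2[Q:L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cH$ be the family of subgroups having a fixed point in $X$, and put $\Pi(L)=\{p\mid O^p(L)\in\cH\}$. If $L'\subset L$ then $\Pi(L')\supset\Pi(L)$. The set $\Pi(L)$ consists of all primes if $L\in\cH$, and it is finite otherwise. We construct a countable $Q$-complex $Y$ such that
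\begin{equation}\label{acyclic}
Y^L\text{ is $\F_p$-acyclic for $p\in\Pi(L)$, and contractible for $L\in\cH$.}
\end{equation}
We treat the conjugacy classes of subgroups $L$ with $\Pi(L)\neq\emptyset$ in order of decreasing size. At the step for $L$ we attach cells of type $Q/L$ and of dimension at most $d+1$, where $d=2+\lfloor\log_2[Q:L]\rfloor$. This ensures (1) and (2), and it does not change the fixed sets treated earlier.

Put $W=N_Q(L)/L$. Attaching cells of type $Q/L$ amounts to attaching free $W$-cells to the present $L$-fixed set, whose dimension is at most $d$. First enlarge that set in this way to a countable, $d$-dimensional, $(d-1)$-connected complex $B$. Then $M=H_d(B;\Z)$ is free abelian and $M/pM=H_d(B;\F_p)$.

We claim that $M/pM$ is a projective $\F_pW$-module for $p\in\Pi(L)$. It suffices to check this over a Sylow $p$-subgroup $S$ of $W$, which we may assume non-trivial. For a non-trivial subgroup $P/L$ of $S$ we have $O^p(P)=O^p(L)$, so $B^{P/L}$ is $\F_p$-acyclic by an earlier step. These sets form a family closed under intersection, so their union $B'$ is $\F_p$-acyclic. We obtain an exact sequence
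\[ 0\to M/pM\to C_d(B,B';\F_p)\to\dots\to C_0(B,B';\F_p)\to0 \]
in which the chain groups are free over $\F_pS$. The claim follows. If $L\in\cH$, the claim holds for all primes. Then $M$ is cohomologically trivial, and hence projective over $\Z W$ \cite[\S VI.8]{Bro}.

Next attach countably infinitely many free orbits of $d$-cells trivially. This adds a free module of infinite rank to $M$. By the Eilenberg swindle, each of the above projective modules becomes free of countably infinite rank. If $L\in\cH$, choose a basis of $M$. Otherwise use the Chinese remainder theorem to choose a sequence in $M$ which is a basis of $M/pM$ for each $p\in\Pi(L)$. By the Hurewicz theorem we can attach free orbits of $(d+1)$-cells along the chosen classes. This gives (\ref{acyclic}) for $L$.

Finally, slices and an invariant partition of unity give an equivariant map from $X$ to a finite join of orbits $Q/H$ with $H\in\cH$. All isotropy groups of the join lie in $\cH$, so it maps equivariantly to $Y$ by (\ref{acyclic}).
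\end{proof}

\section{Proof of Theorem \ref{structure}}

Suppose $X$ has no $F$-marker, and take $F_0,F_1,\dots$ from Lemma \ref{glue}. We may assume that the $\pi_j$ are surjective. By freeness and compactness, a given $g\ne1$ has no fixed point in $X_j$ for large $j$. Passing to a subsequence, we assume that no element of $F_0\cup F_j$ has a fixed point in $X_j$ $(j\ge1)$.

\subsection{Reduction to finite orbits}

Apply Lemma \ref{findim} to $X_j$ and $F_j$, and pull the result back to $X$. We get numbers $R_j$ and open $F_j$-separated sets $U_j$ $(j\geq 1)$ which together meet every orbit outside the closed invariant set
\[ X'=\{x\in X\mid |G\pi_j(x)|\le R_j\text{ for all }j\ge1\}. \]
By Lemma \ref{glue}, $X'$ is non-empty and has no $F_0$-marker.

\subsection{Subgroups of bounded index}

Cover $X_1$ by $n$ open $F_0$-separated sets. A subordinate partition of unity is a map $\psi$ from $X_1$ to the simplex $\Delta^{n-1}$. Write $G$ as an increasing union of finitely generated subgroups $\Gamma_j\supset F_0$.

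Fix $j$. Since $\Gamma_j$ has only finitely many subgroups of index at most $R_j$, its image $Q$ in the homeomorphism group of $\pi_j(X')$ is finite. Let $S\subset Q$ be the image of $F_0$. The group $Q$ acts on maps $v:Q\to\Delta^{n-1}$ by $(gv)(q)=v(qg)$. Let $K$ consist of those $v$ whose orbit has at most $R_1$ points and for which $v(q)$ and $v(sq)$ have disjoint supports whenever $q\in Q$ and $s\in S$. This is a compact invariant polyhedron of dimension at most $nR_1$, and no element of $S$ has a fixed point in it. We have an equivariant map
\[ \pi_j(X')\to K,\qquad \pi_j(x)\mapsto\bigl(\psi(q\pi_1(x))\bigr)_{q\in Q}. \]

Let $\pi_j(X')\to Y$ be given by Lemma \ref{oliver}. Since $X'$ has no $F_0$-marker, $K\times Y$ has no $S$-marker. By Lemma \ref{finite}, it has an isotropy group $H$ with
\[ [Q:H]\le2|F_0|\bigl(nR_1+3+\log_2[Q:H]\bigr). \]
Hence $[Q:H]\le C$ for a constant $C$ \emph{independent of $j$}. By Lemma \ref{oliver} (1), there are a prime $p_j$ and $x_j\in X'$ such that $O^{p_j}(H)$ fixes $\pi_j(x_j)$. Let $L_j\subset\Gamma_j$ be the preimage of $H$. For $i\le j$, let $M_{ij}$ be the kernel of the action of $L_j$ on $L_j\pi_i(x_j)$. Then $L_j/M_{ij}$ is a $p_j$-group of order at most $R_i!$.

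\subsection{Passing to the limit}

Fix a non-principal ultrafilter on the indices $j$, and let $x$ be the limit of the $x_j$ along it. Let $L$ and $M_i$ consist of the elements lying in $L_j$ and $M_{ij}$, respectively, for almost all $j$. Among any $C+1$ elements of $G$, some two lie in the same coset of $L_j$ for almost all $j$. So $[G:L]\le C$.

The subgroup $M_i$ is normal in $L$ and fixes $\pi_i(x)$. The quotient $L/M_i$ embeds in the ultraproduct of the groups $L_j/M_{ij}$. These have bounded order, so $L/M_i$ is a finite $p_j$-group for almost all $j$. Since $X$ is free, $\bigcap_iM_i$ is trivial. As $L$ is infinite, some $L/M_i$ is non-trivial. Therefore $p_j$ equals a single prime $p$ for almost all $j$, and every $L/M_i$ is a finite $p$-group. \qed

\section{Existence of free actions without the marker property}

Say that an infinite countable group $L$ has \textbf{property (BU)} if, for every $m\ge1$, there is a free $L$-space such that each continuous map from it to $\R^m$ is constant on some orbit.

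\begin{lemma}\label{induce}
If $G$ has a subgroup $L$ of finite index with property (BU), then some free $G$-space does not have the marker property. It can be taken isometric if the $L$-spaces in (BU) can.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_m$ represent $G/L$, and take the $L$-space $X_0$ given by (BU) for this $m$. The induced space $X=G\times_LX_0$ is free, and it has an invariant metric if $X_0$ does. Fix $1\ne h\in L$, and suppose $U$ is an $F$-marker, where $F$ contains every $t_iht_i^{-1}$. The map $x\mapsto(\operatorname{dist}([t_i,x],X\setminus U))_i$ is constant on an orbit of $X_0$. For some $x$ in that orbit and some $i$ we have $[t_i,x]\in U$. Then also $t_iht_i^{-1}[t_i,x]=[t_i,hx]\in U$, a contradiction.
\end{proof}

\subsection{Residually $p$ groups and the proof of Theorem \ref{main}}

For a finite group $P$, a finite $P$-complex $B$ and a virtual representation $V$, let $\omega_P^V(B)$ be the group of stable $P$-maps $B_+\to S^V$. It is finitely generated. When $V$ is an actual representation, the inclusion $S^0\subset S^V$ defines the \textbf{Euler class} $a_V\in\omega^V_P(B)$. It vanishes if there is an equivariant map from $B$ to the unit sphere $S(V)$.

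The next proposition and its inductive scheme come from \cite{DL}. For completeness we give a short proof which uses the Segal conjecture \cite{Car}, in its pro-group form \cite{AHJM}, in place of the Sullivan conjecture. We need the following consequence. Let $I$ be the augmentation ideal of the Burnside ring of $P$. \emph{For each $r$ there is a finite free $P$-complex $E$ such that the kernel of $\omega_P^V(B)\to\omega_P^V(B\times E)$ lies in $I^r\omega_P^V(B)$.}

\begin{proposition}\label{resp}
A countably infinite residually $p$ group $L$ has property (BU), with isometric actions.
\end{proposition}

\begin{proof}
Take normal subgroups $L=N_0\supset N_1\supset\cdots$ with trivial intersection such that each $P_j=L/N_j$ is a finite $p$-group. Let $V_j$ be the representation on functions $P_j\to\R^m$ with sum zero. We choose finite free $P_j$-complexes $E_j$ so that, on $B_j=E_1\times\dots\times E_j$, the class $a_{V_j}$ is not killed by any integer prime to $p$. For $j=0$, $B_0$ is a point and the class is $1\in\Z$.

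Given $B_j$, put $M=\omega_{P_{j+1}}^{V_{j+1}}(B_j)$. Restricting stable maps to the fixed sets of $N_j/N_{j+1}$ is a homomorphism which sends $a=a_{V_{j+1}}\in M$ to $a_{V_j}$. So $a$ is not killed by any integer prime to $p$, and hence $a\notin p^sM$ for some $s$. The Burnside ring of a $p$-group is local modulo $p$, so $I^rM\subset p^sM$ for large $r$. The Segal conjecture now provides $E_{j+1}$.

The group $L$ acts freely on $X=\prod_jE_j$ and preserves a metric. A continuous map $f:X\to\R^m$ is a uniform limit of continuous maps $f_j$ which factor through $B_j$. Since $a_{V_j}\ne0$, the equivariant map $B_j\to V_j$ obtained from $b\mapsto(f_j(gb))_{g\in P_j}$ by subtracting the mean has a zero. So $f_j$ is constant on an orbit $Lx_j$. Then $f$ is constant on the orbit of any accumulation point of $(x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For an isometric action, the closure of $G$ in the isometry group is compact. By the Peter--Weyl theorem, an increasing sequence of finite dimensional invariant subspaces of $C(X)$ separates points. Thus $X$ is the inverse limit of its images in the duals of these subspaces, and (1) implies (2). By Theorem \ref{structure} and freeness, (2) implies (3). By Proposition \ref{resp} and Lemma \ref{induce}, (3) implies (1).
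\end{proof}

\subsection{The dynamical system $\cY$}

The remaining examples use periodic points of large prime period, an idea of \cite{TTY}; see also \cite{ST}. For a prime $q$, let $E_d(q)$ be the join of $d+1$ copies of $\Z/q$. We recall the Borsuk--Ulam theorem \cite[\S6.2]{Mat}: an equivariant map from $E_d(q)$ to a real representation of dimension at most $d$ without trivial summand has a zero.

Let $\cY\subset[-1,1]^{\Z}$ consist of the sequences in which any seven consecutive terms include two differing by at least $1$. The shift $\sigma$ has no fixed point in $\cY$. Let $P_q(\cY)$ be the fixed set of $\sigma^q$.

\begin{lemma}\label{coind}
For each prime $q\ge7$ there is an equivariant map $E_d(q)\to P_q(\cY)$, where $d=\lfloor(q-1)/12\rfloor$.
\end{lemma}

\begin{proof}
By Lemma \ref{finite}, $E_d(q)$ has a $\{\pm1,\pm2,\pm3\}$-marker. Read the distance to its complement along an orbit, and divide by the maximum. This assigns to each point, continuously and equivariantly, a $q$-periodic sequence $w_i\in[0,1]$ with maximum $1$ in which every non-zero term is followed by three zeros. As in Lindenstrauss' random walk construction \cite{Lin99}, consider
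\[ \varphi_i=(1-w_i)(1+\varphi_{i-1}). \]
Since some $w_i$ equals $1$, this has a unique $q$-periodic solution, which depends continuously on $w$. Put $y_i=\cos(\pi\varphi_i/2)$. Among any six consecutive $w_i$ there are three consecutive zeros. So any seven consecutive $y_i$ contain a block $\cos t,-\sin t,-\cos t,\sin t$. Hence $y\in\cY$.
\end{proof}

\subsection{Proof of Theorem \ref{abelian} (1)}

A finite torsion subgroup of an abelian group is a direct summand. By Lemma \ref{induce} it suffices to prove (BU) for a non-trivial countable torsion-free abelian group $L$.

Let $(\mathcal W,\sigma)$ be the join of $12m$ copies of $\cY$. Let $X$ be the space of families $(x_h)_{h\in L\setminus\{0\}}$ of maps $x_h:L\to\mathcal W$ satisfying $x_h(g+h)=\sigma x_h(g)$. The group $L$ acts by translating $g$. The action is free because $\sigma$ has no fixed point in $\mathcal W$. Fix $x^*\in X$ and a continuous map $f:X\to\R^m$.

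Let $S\subset L\setminus\{0\}$ be finite, and let $\Gamma$ be the free abelian group which it generates. Choose a prime $q\ge7$ and a homomorphism $\theta:\Gamma\to\Z/q$ which has no zero on $S$. Put $E=E_{m(q-1)}(q)$. Taking joins in Lemma \ref{coind} gives an equivariant map $E\to\mathcal W$. The actions of any two generators of $\Z/q$ on $E$ are conjugate. So for $h\in S$ there is $\phi_h:E\to\mathcal W$ with $\phi_h(\theta(h)e)=\sigma\phi_h(e)$. Define $\Phi:E\to X$ by
\[ \Phi(e)_h(g)=\phi_h(\theta(g)e)\qquad(h\in S,\ g\in\Gamma), \]
taking all other coordinates from $x^*$.

By the Borsuk--Ulam theorem, $f\circ\Phi$ is constant on the orbit of some $e_S\in E$. For $g\in\Gamma$, the points $g\Phi(e_S)$ and $\Phi(\theta(g)e_S)$ agree in all coordinates indexed by $S\times\Gamma$. Let $S$ increase to $L\setminus\{0\}$. By uniform continuity, $f$ is constant on the orbit of any accumulation point of the $\Phi(e_S)$. \qed

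\subsection{Proof of Theorem \ref{mixing}}

We construct a subsystem of $\cY$. Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, and let $(f_i)_{i\ge1}$ be dense in $C(\cY,\mathbb C)$. For each $i$ and each non-zero $r\in\Q/\Z$, choose an open arc $I_{ir}\subset(\R/\Z)\setminus\{0\}$ around $r$, with total length $\sum_{i,r}|I_{ir}|<1/100$. Choose $c_{ir}\in\ell^1(\Z)$ such that $\sum_kc_{ir}(k)e(k\alpha)$ equals $1$ at $\alpha=r$ and vanishes outside $I_{ir}$. Let $\cY'$ be the subsystem of $\cY$ on which
\begin{equation}\label{filter}
\sum_kc_{ir}(k)f_i(\sigma^{n+k}y)=0\quad\text{for all }n\in\Z
\end{equation}
for every pair $(i,r)$. Put $F=\{\pm1,\dots,\pm100\}$.

\emph{Step 1: $\cY'$ has no $F$-marker.} Otherwise some open $F$-separated set $U\subset\cY$ meets every orbit in $\cY'$. By compactness there are finitely many pairs $(i,r)$, say $t$ of them, such that $U$ meets every orbit satisfying (\ref{filter}) for these pairs. Put $u=\operatorname{dist}(\cdot,\cY\setminus U)$. For a large prime $q$, assign to $y\in P_q(\cY)$ the following discrete Fourier coefficients:
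\begin{itemize}
\item for each of the $t$ pairs, those of $k\mapsto f_i(\sigma^ky)$ at the frequencies $a/q\in I_{ir}$;
\item those of $k\mapsto u(\sigma^ky)$ at the frequencies $a/q$ with $1\le a\le q/100$.
\end{itemize}
If all coefficients of the first kind vanish, then the orbit of $y$ meets $U$. It does so in at most $q/100$ points, so some coefficient of the second kind is non-zero by the Vandermonde determinant. We have obtained a nowhere vanishing equivariant map from $P_q(\cY)$ to a representation without trivial summand, of real dimension at most $q/25+2t$. For large $q$ this contradicts Lemma \ref{coind} and the Borsuk--Ulam theorem.

\emph{Step 2: eigenfunctions produce markers.} Let $Z_i$ be the closed invariant set of those $y\in\cY'$ for which there are $\alpha\in[1/3,2/3]$ and $\beta\in\R/\Z$ with
\[ |f_i(\sigma^ky)-e(k\alpha+\beta)|\le1/2\quad\text{for all }k\in\Z. \]
We show that $Z_i$ has the marker property. The number $\alpha=\alpha(y)$ is unique, because no coset of a non-trivial subgroup of $\R/\Z$ lies in $[-1/6,1/6]$. So it is a continuous invariant function on $Z_i$. The averages
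\[ A_M(y)=\frac1M\sum_{k=0}^{M-1}f_i(\sigma^ky)e(-k\alpha(y)) \]
satisfy $|A_M|\ge1/2$. For each $k$ we have $A_M\circ\sigma^k-e(k\alpha)A_M\to0$ uniformly as $M\to\infty$. If $\alpha(y)=r$ were rational, averaging (\ref{filter}) against $e(-nr)$ would give
\[ 0=\sum_kc_{ir}(k)A_M(\sigma^ky)=A_M(y)+o(1), \]
which is impossible. Hence $\alpha(Z_i)$ is a compact set of irrational numbers.

Let $\|\cdot\|$ be the distance to $0$ in $\R/\Z$. Given $N$, choose $\eta>0$ and then $K\ge N$ such that, for all $\alpha\in\alpha(Z_i)$, we have $\|k\alpha\|>3\eta$ for $1\le k\le N$, and $\{k\alpha\}_{0\le k\le K}$ is $\eta/2$-dense. For large $M$ the argument $\vartheta:Z_i\to\R/\Z$ of $A_M$ satisfies $\|\vartheta\circ\sigma^k-\vartheta-k\alpha\|<\eta/2$ for $0\le k\le K$. Then $\{\|\vartheta\|<\eta\}$ is a $\{\pm1,\dots,\pm N\}$-marker of $Z_i$.

\emph{Step 3: removing the sets $Z_i$.} Take $F_0,F_1,\dots$ from Lemma \ref{glue}. For $i\ge1$, Step 2 gives an open $F_i$-separated set $U_i\subset\cY'$ meeting every orbit in $Z_i$. Put
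\[ X=\cY'\setminus\bigcup_{i\ge1}\bigcup_{n\in\Z}\sigma^nU_i. \]
By Step 1 and Lemma \ref{glue}, $X$ is non-empty and has no $F_0$-marker.

Suppose a minimal subsystem of $X$ has a non-constant continuous eigenfunction. We may take it of modulus one. Some power of it has eigenvalue $e(\alpha)$ with $\alpha\in[1/3,2/3]$, and this power is within $1/2$ of some $f_i$. Then the subsystem lies in $Z_i$, whereas $X\cap Z_i=\emptyset$. A minimal system without non-constant continuous eigenfunctions is weakly mixing \cite{KR}. Finally, $X$ has no fixed point, and any other periodic orbit would carry such an eigenfunction. So $X$ is free. \qed

\section{Index of $\Z/p^k$-spaces}

Fix a prime $p$. Let $C_k$ be the group of $p^k$-th roots of unity, let $\Lambda=\mathbb C$ be its standard representation, and let $\Lambda^t$ be the $t$-th tensor power. For a free $C_k$-space $X$, let $\operatorname{ind}_kX$ be the least $m$ for which there is a $C_k$-map $X\to S(m\Lambda)$. It is finite by a partition of unity argument.

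\begin{theorem}\label{index}
Fix $n\ge1$. Let $m_k$ be the supremum of $\operatorname{ind}_kX$ over the free $C_k$-spaces $X$ with $\operatorname{ind}_1X\le n$. Then $m_k/p^k\to0$.
\end{theorem}

For a finite free $C_k$-complex $Z$, the group $\omega^V_{C_k}(Z)$ is the zeroth stable cohomotopy group of the Thom spectrum $(Z/C_k)^{-V}$. In particular it vanishes if $\dim_{\R}V>\dim Z$. We use three standard facts.
\begin{enumerate}
\item[(a)] A class on a finite $C_k$-complex $B$ which vanishes on $B\times S(V)$ is divisible by $a_V$. This follows from the cofibration $S(V)_+\to S^0\to S^V$.
\item[(b)] If $Z$ is finite and free, $\dim Z<2(\dim_{\R}V-1)$, and $a_V=0$ on $Z$, then there is a $C_k$-map $Z\to S(V)$ \cite[Part II, \S4]{CJ}.
\item[(c)] If a bounded below module $M$ over the mod $p$ Steenrod algebra is free over the exterior algebra on the Bockstein, then there is an integer $c\ge1$ such that $\operatorname{Ext}^{s,t}(M,\F_p)=0$ for $t-s<(2p-2)(s-c)$ \cite{Ada,Liu}.
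\end{enumerate}
Let $J$ be the fiber of the map of spectra $S^0\to H\Z$. The Bockstein homology of $H^*(H\Z;\F_p)$ is $\F_p$, in degree zero, so (c) applies to $H^*(J;\F_p)$. Fix the corresponding $c$ and put $\kappa=k+c$.

The next lemma is a stable form of results of Stolz \cite{Sto} and Meyer \cite{Mey}; see Crabb \cite[\S6]{Cra} for general $k$. The error term in \cite{Cra} is too large for our purpose, so we give a proof.

\begin{lemma}\label{divide}
Let $1\le j<k$ and $r\ge2\kappa$. In the $C_k$-equivariant stable cohomotopy of a point, $(a_{\Lambda^{p^j}})^r$ is divisible by $(a_\Lambda)^{p^j(r-2\kappa)}$.
\end{lemma}

\begin{proof}
Let $1\le l\le k$ and $s\ge1$. We first show that, for the group $C_l$, the class $(a_{\Lambda^p})^{s+\kappa}$ vanishes on $S(ps\Lambda)$. Let $B=S(ps\Lambda)/C_l$, let $\lambda$ be the line bundle given by $\Lambda$, and put $\mu=\lambda^{\otimes p}$. The class is the composite
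\[ B^{-(s+\kappa)\mu}\longrightarrow B^{-k\mu}\longrightarrow S^0 \]
induced by zero sections. In integral cohomology the second map is given by $p^kc_1(\lambda)^k=0$, so it lifts to $J$. The first map is a composite of $s+c$ maps, each inducing multiplication by $pc_1(\lambda)$ and hence zero in mod $p$ cohomology. The resulting map $B^{-(s+\kappa)\mu}\to J$ thus has Adams filtration at least $s+c$.

The cells of its source have dimension less than $(2p-2)s$. By (c), the groups of the Adams spectral sequence which could detect it all vanish. As $J$ has finite homotopy groups, the map has finite order prime to $p$. On the other hand, after inverting $p$ the covering $S(ps\Lambda)\to B$ induces an equivalence of Thom spectra, and $\mu$ is trivial on the covering space. So our Euler class is also killed by a power of $p$. It is therefore zero.

Now use (a), and pull back along $C_k\to C_{k-i}$, $z\mapsto z^{p^i}$. We find that $(a_{\Lambda^{p^{i+1}}})^t$ is divisible by $(a_{\Lambda^{p^i}})^{t'}$ for $t\ge\kappa$ and $t'=p(t-\kappa)$. Since $t'-2\kappa\ge p(t-2\kappa)$, the lemma follows by applying this for $i=j-1,\dots,0$.
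\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Let $1\le j<k$, suppose $m=m_j$ is finite, and consider
\[ Z=\{z:C_k\to S(m\Lambda)\mid z(hg)=hz(g)\text{ for }h\in C_j,\ g\in C_k\}. \]
This is a closed free $C_k$-manifold of dimension less than $2mp^{k-j}$. Every $X$ in the definition of $m_k$ has a $C_j$-map to $S(m\Lambda)$, and hence a $C_k$-map to $Z$. So $m_k\le\operatorname{ind}_kZ\le mp^{k-j}$, the last inequality by obstruction theory. Since $m_1\le n$, all $m_k$ are finite and $m_k/p^k$ decreases to a limit $\nu$.

We improve the bound on $\operatorname{ind}_kZ$. The circle $S(\Lambda^{p^j})$ is covered by two invariant open sets, each with an equivariant map to $C_k/C_j$. The space $Z\times C_k/C_j\cong C_k\times_{C_j}Z$ maps to $S(m\Lambda)$ by $[g,z]\mapsto g\cdot z(1)$. A partition of unity gives a $C_k$-map $Z\times S(\Lambda^{p^j})\to S(2m\Lambda)$. By (a),
\[ (a_\Lambda)^{2m}=b\cdot a_{\Lambda^{p^j}}\quad\text{on }Z, \]
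where $b$ has virtual degree $4m-2$. For $r\ge2\kappa$, Lemma \ref{divide} shows that $(a_\Lambda)^{2mr}$ is a multiple of $b^r(a_\Lambda)^{p^j(r-2\kappa)}$. This last class has virtual degree $(4m-2)r+2p^j(r-2\kappa)$. The degree exceeds $\dim Z$ if we take
\[ r=\left\lceil\frac{mp^{k-j}+2\kappa p^j}{2m-1+p^j}\right\rceil, \]
and this $r$ is at least $2\kappa$ when $k$ is large with $j$ fixed. Then $(a_\Lambda)^{2mr}=0$ on $Z$, and (b) gives
\[ m_k\le\operatorname{ind}_kZ\le\max\bigl(2mr,\ \lceil mp^{k-j}/2\rceil+1\bigr). \]
Divide by $p^k$ and let $k\to\infty$. Since $\kappa=k+c$, we obtain
\[ \nu\le\frac{m_j}{p^j}\max\left(\frac{2m_j}{2m_j-1+p^j},\frac12\right). \]
Letting $j\to\infty$ gives $\nu\le\nu\max\bigl(\frac{2\nu}{2\nu+1},\frac12\bigr)$. Hence $\nu=0$.
\end{proof}

\section{Proof of Theorem \ref{abelian} (2)}

\begin{lemma}\label{central}
Let $X$ be a non-empty free $G$-space. Suppose that for every $\varepsilon>0$ there are a finite central subgroup $A$ and an $A$-map from $X$ to an $A$-complex $Z$ such that
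\begin{itemize}
\item $\dim Z^H\le\varepsilon[A:H]$ for every isotropy group $H$;
\item at most $\varepsilon|A|$ elements of $A$ have a fixed point in $Z$.
\end{itemize}
Then $X$ has the marker property.
\end{lemma}

\begin{proof}
Given $F$, take a finite cover of $X$ by open $F$-separated sets. List each member $2|F|+1$ times, obtaining $V_1,\dots,V_N$. Take $A$ and $Z$ for some $\varepsilon<1/(2N^4)$. For $a_1,\dots,a_N\in A$ consider the symmetric set
\[ S=\{a_ia_j^{-1}a_k^{-1}a_l\mid i\ne j,\ k\ne l,\ \{i,j\}\ne\{k,l\}\}. \]
In each of these words some index occurs exactly once. So each word is uniformly distributed when the $a_i$ are chosen independently and uniformly. Since $N^4\varepsilon<1$, we can choose them so that no element of $S$ has a fixed point in $Z$. By Lemma \ref{finite}, $X$ has an $S$-marker $W$. We may assume that $\overline W$ is $S$-separated. Put
\[ U=\bigcup_{i=1}^N\Bigl(a_i(W\cap V_i)\setminus\bigcup_{j\ne i}Fa_j\overline W\Bigr). \]
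This set is open, and it is $F$-separated because the $a_i$ are central.

Let $x\in W$. Call $i$ \emph{blocked} if $a_ia_j^{-1}g^{-1}x\in\overline W$ for some $j\ne i$ and $g\in F$. Since $\overline W$ is $S$-separated, the set $\{i,j\}$ is determined by $g$. So at most $2|F|$ indices are blocked. The point $x$ lies in at least $2|F|+1$ of the $V_i$, and hence $a_ix\in U$ for some $i$. Thus $U$ is an $F$-marker.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian} (2)]
Let $X$ be a non-empty free $G$-space. We verify the hypothesis of Lemma \ref{central}. Write $T=\bigoplus_pT_p$ for the primary decomposition, in additive notation.

Suppose first that $\bigcap_kp^kT_p\ne0$ for some $p$. This subgroup contains an element of order $p$. So there are embeddings $C_k\to T$ for all $k$ which agree on $C_1$. By Theorem \ref{index}, $X$ has a $C_k$-map to a free $C_k$-sphere of dimension $o(p^k)$. For large $k$ we can take this sphere as $Z$.

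Otherwise every $T_p$ is residually $p$. By assumption every $T_p$ then has infinite index in $T$. So either two of the $T_p$ are infinite, or infinitely many are non-zero. In both cases $T$ has subgroups $A=P\times P'$, where $|P|$ and $|P'|$ are powers of different primes and both are as large as we wish. Let $Z$ be given by Lemma \ref{oliver} for the free $A$-space $X$. Each isotropy group $H$ has prime power order, and so lies in $P$ or $P'$. Hence at most $|P|+|P'|$ elements have fixed points, and $[A:H]\ge\min(|P|,|P'|)$. Since $\dim Z^H\le3+\log_2[A:H]$, both conditions of Lemma \ref{central} hold for large $P$ and $P'$.
\end{proof}

\section{Open problems}\label{open}

The example of $\Q$ shows that condition (3) of Theorem \ref{main} is not necessary once arbitrary free actions are allowed. We have not found the right condition in that generality.

\begin{problem}
Characterize the countable groups all of whose free actions have the marker property. Is there an infinite torsion-free group of this kind?
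\end{problem}

For abelian groups, Theorems \ref{main} and \ref{abelian} leave exactly one case. The torsion subgroup is infinite and virtually residually $p$, while the whole group is not virtually residually $p$. Here is the simplest instance.

\begin{problem}
Does every free action of $\Z[1/p]\times\bigoplus_{\mathbb N}\Z/p$ have the marker property?
\end{problem}

\end{document}
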